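\documentclass[11pt, letterpaper, notitlepage, oneside]{article}

\usepackage{palatino,url}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\W}{\mathcal{W}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\FIW}{\mathrm{FI}_{\mathcal{W}}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\y}{\lambda}
\newcommand{\oV}{\overline{V}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oK}{\overline{K}}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{IntroThm}{Theorem}
\newtheorem*{IntroRange}{Theorems \ref{Main} and \ref{Converse}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Young symmetrizers and representation stability for $\FIW$--modules}
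\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending work of Church, Ellenberg, and Farb, Wilson showed that for each
family of classical Weyl groups, an $\FIW$--module in characteristic zero is
finitely generated exactly when it is uniformly representation stable, and she
gave an explicit stable range. We give a short proof of this theorem, including
the range, in all three types. Each multiplicity is the rank of a Young
symmetrizer, and we compare the ranks in consecutive degrees by counting the
letters that an injection omits. The same comparison proves the Noetherian
property in characteristic zero. No branching rule is used.
\end{abstract}

\setcounter{tocdepth}{2}
{\small \tableofcontents}

\section{Introduction}

Let $\W_n$ be the symmetric group $S_n$, the group $B_n$ of signed
permutations, or the subgroup $D_n \subseteq B_n$ of signed permutations that
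change an even number of signs. Throughout, $k$ is a field of characteristic
zero. An $\FIW$--module is a sequence of $\W_n$--representations $V_n$ linked by
compatible maps. The subject of this paper is the main theorem of Wilson
\cite{Wil1}, whose type A case is due to Church--Ellenberg--Farb \cite{CEF}.

\begin{IntroThm}{\bf (Finite generation and stability are equivalent).}
An $\FIW$--module over $k$ is finitely generated if and only if its underlying
sequence of representations is uniformly representation stable.
\end{IntroThm}

We give a new proof. Apart from basic facts about representations of finite
groups, it relies only on Young's construction of the irreducible
representations of $S_n$ and $B_n$. It assumes no result about $\FI$--modules or
$\FIW$--modules.

\subsection{The categories $\FIW$ and their modules}

\begin{defn}{\bf (The three categories).}
The objects of $\FIW$ are the sets $\bn=\{\pm1,\dots,\pm n\}$ for $n \geq 0$. In
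$\FI_{BC}$ the morphisms are the injections that commute with negation. The
subcategory $\FI_A$ consists of those that preserve signs. The subcategory
$\FI_D$ has endomorphism groups $D_n$, and
\begin{equation}\label{SameHom}
\Hom_{\FI_D}(\bm,\bn)=\Hom_{\FI_{BC}}(\bm,\bn) \qquad \text{for } m<n.
\end{equation}
We write $I_n \colon \bn \to \mathbf{n+1}$ for the inclusion.
\end{defn}

\begin{defn}{\bf (Modules and generation).}
An \emph{$\FIW$--module}, or simply a \emph{module}, is a functor $V$ from
$\FIW$ to $k$--vector spaces. Put $V_n=V(\bn)$, $f_*=V(f)$, and
$\phi_n=(I_n)_*$. The map $\phi_n$ is equivariant for
$\W_n\subseteq \W_{n+1}$. The module is \emph{generated in degree $\leq g$} if
every $V_n$ is spanned by vectors $f_*v$ with $v\in V_m$, $m\leq g$, and
$f\colon\bm\to\bn$. It is \emph{finitely generated} if finitely many vectors $v$
suffice.
\end{defn}

\subsection{The stable range}

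Here is the quantitative statement. Stability, relation degree, and weight are
defined in Sections \ref{SecStability}, \ref{SecFree}, and \ref{SecInd}.

\begin{IntroRange}{\bf (Stability with an explicit range).}
Let $V$ be an $\FIW$--module that is finitely generated in degree $\leq g$. Then
its weight is at most $g$ and its relation degree is finite. If its weight is at
most $d$ and its relation degree is at most $r$, then $V$ is uniformly
representation stable for
$$ n\geq \max(g,r)+d. $$
In the other direction, a module that is uniformly representation stable for
$n\geq N$ is finitely generated in degree $\leq N$.
\end{IntroRange}

This is \cite[Theorems 4.27 and 4.28]{Wil1}, except that the extra hypothesis
$n\geq g+1$, imposed there in type D when $d=0$, is not needed. In types A and
B/C the proof also allows $d$ to be replaced by a bound on the single row
$\y_1^+$ (Theorem \ref{MainABC}).

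\subsection{Remarks on the proof}

The multiplicity of the irreducible $V(\y)_n$ in $V_n$ is the rank of a Young
symmetrizer $y_n=e_nb$, where $e_n$ averages over rows and $b$ antisymmetrizes
columns. We number the boxes so that $b$ does not depend on $n$. There is then a
natural map
$$ T_n\colon y_nV_n\longrightarrow y_{n+1}V_{n+1}. $$
Two observations control this map (Proposition \ref{Key}).

\topic{Rows give injectivity.} Injections in different orbits of the row group
stay in different orbits when the top row grows. So $T_n$ is injective on
submodules of free modules.

\topic{Columns give surjectivity.} The operator $b$ kills an injection that
omits two letters of one column. For large $n$, an injection that survives must
therefore omit a letter in the tail of the top row. That letter can be exchanged
with $n+1$, so $T_n$ is surjective.

\medskip
The theorem follows by applying these observations to a free module and its
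submodule of relations.

\subsection{Relationship to earlier work}

\subsubsection{Earlier proofs}

\topic{Stability degree.} Representation stability was introduced by
Church--Farb \cite{CF}. The proofs in \cite{CEF} and \cite{Wil1} study the
coinvariants $(V_{n+a})_{\W_n}$, in which many irreducibles contribute at once.
Pieri's rule and an induction on $|\y|$ are used to separate them, and another
application of Pieri's rule bounds the first row of $\y$. The Noetherian
property is a separate theorem, which \cite{Wil1} deduces from
Church--Ellenberg--Farb--Nagpal \cite{CEFN}. Our orbit comparison in Proposition
\ref{Key}(a) is modeled on the computation of the stability degree of free
modules in \cite{CEF} and \cite{Wil1}. The plan of reducing type D to type B/C
by induction, using (\ref{SameHom}), is Wilson's.

\topic{Monotonicity.} The closest precedent for treating one irreducible at a
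time is Church's notion of monotonicity. He proved that the induced sequences of
$S_n$--representations are monotone \cite[Theorem 2.8]{Ch}, by a detailed
analysis of the explicit irreducibles and the branching rule. He also showed how
monotonicity passes stability to kernels and images. Proposition \ref{Key}(a) is
a form of his theorem for free modules.

\topic{Noetherianity and injective resolutions.} Gan--Li \cite{GL1} proved the
Noetherian property in characteristic zero from a bounded increasing sequence of
dimensions, and Proposition \ref{Noetherian} uses the same device. In \cite{GL2}
they proved the stability theorem for all wreath products of a finite group,
without an explicit range. That proof constructs finite injective resolutions by
means of a coinduction functor and then applies Pieri's rule.

\topic{Twisted commutative algebras.} Snowden \cite{Sn} and Sam--Snowden
\cite{SS} study $\FI$--modules through Schur--Weyl duality, as equivariant
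modules over $k[x_1,x_2,\dots]$. The map $T_n$ is suggested by multiplication by
$x_1$ on highest weight vectors in that setting. Building on \cite{SS},
Wiltshire-Gordon \cite{WG} used Young's matrices to compute the limiting
multiplicities of an $\FI$--module from a presentation. For sharp type A ranges
in terms of other invariants, see Bahran \cite{Bah}.

\subsubsection{What is different here}

The contribution of this paper is to apply the whole Young symmetrizer to an
arbitrary module, so that the irreducibles never have to be separated afterwards.
A single count then gives the weight bound and the stable range, and with the
orbit comparison it gives the Noetherian property. Stability degree, branching
rules, and injective resolutions are not needed. In type D we compare a module
with its induction directly from a presentation. This avoids a step of
\cite{Wil1} that does not hold as stated (Remark \ref{Counterexample}).

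\section{Background}

\subsection{Young symmetrizers for $S_n$ and $B_n$}\label{SecYoung}

Call $1,\dots,n$ \emph{letters}. Write $t_i\in B_n$ for the sign change of the
letter $i$. Transpositions and sign changes have determinant $-1$ as signed
permutation matrices. We use two classical facts. Both hold over $\mathbb{Q}$,
with absolutely irreducible representations, and hence over $k$.

\topic{The group $S_n$} \cite[Theorem 4.3]{FH}. Fill the diagram of a partition
$\mu$ of $n$ with the letters. The Young symmetrizer is the sum of the row
permutations times the signed sum of the column permutations. It is a nonzero
multiple of an idempotent, and it generates an irreducible left ideal $V_\mu$ of
$k[S_n]$. The $V_\mu$ list the irreducible representations without repetition.

\topic{The group $B_n$} \cite[Theorem 5.5.6]{GP}. Let $(\mu,\nu)$ be a pair of
partitions of total size $n$. Split the letters into sets $X$ and $Y$ of sizes
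$|\mu|$ and $|\nu|$. Extend the $(S_X\times S_Y)$--representation
$V_\mu\boxtimes V_\nu$ to $B_X\times B_Y$ by letting $t_i$ act as $+1$ for
$i\in X$ and as $-1$ for $i\in Y$, and induce it to $B_n$. The resulting
representations $V_{(\mu,\nu)}$ list the irreducible representations without
repetition.

\medskip
We treat the two groups together. In type A, take $\nu=\varnothing$, read
$V_{(\mu,\varnothing)}$ as $V_\mu$, and ignore all sign changes.

\begin{defn}\label{RowColumn}{\bf (Row and column groups).}
Fill the \emph{first diagram} $\mu$ and the \emph{second diagram} $\nu$ with the
letters $1,\dots,n$, using each letter once. A row or column always means a row
or column of one of the two diagrams.
\begin{itemize}
\item The \emph{row group} $R$ is generated by the transpositions within rows
and the sign changes of letters in the first diagram.
\item The \emph{column group} $C$ is generated by the transpositions within
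columns and the sign changes of letters in the second diagram.
\end{itemize}
Put
$$ e=\frac1{|R|}\sum_{\sigma\in R}\sigma, \qquad
   b=\sum_{\gamma\in C}\det(\gamma)\,\gamma. $$
\end{defn}

\begin{lem}\label{Rank}{\bf (Multiplicities are ranks).}
Let $U$ be a finite dimensional representation of $S_n$ or $B_n$. The
multiplicity of $V_{(\mu,\nu)}$ in $U$ is $\dim ebU$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Rank}]
For an idempotent $p$ in a group algebra $k[G]$ we have
$\Hom_G(k[G]p,U)\cong pU$. This proves the lemma for $S_n$.

For $B_n$, let $X$ and $Y$ be the sets of letters in the two diagrams, and let
$y_X\in k[S_X]$ and $y_Y\in k[S_Y]$ be their ordinary Young symmetrizers. The
idempotent
$$ \epsilon=\prod_{i\in X}\frac{1+t_i}{2}\ \prod_{i\in Y}\frac{1-t_i}{2} $$
commutes with $S_X\times S_Y$. Factoring the sign changes out of $e$ and $b$
shows that $eb$ is a nonzero multiple of $y_Xy_Y\epsilon$. By Frobenius
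reciprocity,
$$ \Hom_{B_n}(V_{(\mu,\nu)},U)\cong
   \Hom_{S_X\times S_Y}(V_\mu\boxtimes V_\nu,\epsilon U)
   \cong y_Xy_Y\epsilon U=ebU. \qedhere $$
\end{proof}

\subsection{Representation stability}\label{SecStability}

Let $\y=(\y^+,\y^-)$ be a pair of partitions, with $\y^-=\varnothing$ in type A.
Write $|\y|=|\y^+|+|\y^-|$, and let $\y_1^+$ be the largest part of $\y^+$, or
$0$ if $\y^+$ is empty. For $n\geq|\y|+\y_1^+$, form $\y[n]$ by placing a new
\emph{top row} of length $n-|\y|$ above $\y^+$, and put $V(\y)_n=V_{\y[n]}$. For
smaller $n$ put $V(\y)_n=0$.

Each irreducible representation of $S_n$ or $B_n$ is $V(\y)_n$ for exactly one
$\y$. We write $c_\y(U)$ for its multiplicity in $U$. In type D, the symbol
$V(\y)_n$ denotes the restriction from $B_n$ to $D_n$.

\begin{defn}{\bf (Uniform representation stability \cite{CF, Wil1}).}
A module $V$ is \emph{uniformly representation stable for $n\geq N$} if all of
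its spaces $V_n$ are finite dimensional and the following hold for every
$n\geq N$.

\smallskip\noindent I. {\bf Injectivity.} The map $\phi_n$ is injective.

\smallskip\noindent II. {\bf Surjectivity.} The $\W_{n+1}$--translates of
$\phi_n(V_n)$ span $V_{n+1}$.

\smallskip\noindent III. {\bf Multiplicities.} There is an isomorphism
$V_n\cong\bigoplus_\y V(\y)_n^{\oplus c_\y}$, where the integers $c_\y$ do not
depend on $n$, and $c_\y=0$ whenever $V(\y)_N=0$.

\smallskip\noindent It is \emph{uniformly representation stable} if this holds
for some $N$.
\end{defn}

In types A and B/C, say that $\y$ \emph{occurs in $V$} if some $V(\y)_n$ is an
irreducible constituent of $V_n$. The module has \emph{weight $\leq d$} if
$|\y|\leq d$ for every $\y$ that occurs in it.

\section{Presentations and induction}

\subsection{Free modules and generation}\label{SecFree}

Let $M_\W(\bm)$ be the module whose degree $n$ part has basis
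$\Hom_{\FIW}(\bm,\bn)$, with morphisms acting by composition. A map
$M_\W(\bm)\to V$ amounts to a choice of vector in $V_m$, so $M_\W(\bm)$ is
projective. By a \emph{free module} we mean a finite direct sum of these
modules. A module that is finitely generated in degree $\leq g$ is a quotient
$P/K$, where $P$ is free and generated in degree $\leq g$. In particular it is
finite dimensional in each degree.

A module has \emph{relation degree $\leq r$} if it can be written $P'/K'$ with
$P'$ free and $K'$ generated in degree $\leq r$. In that case Schanuel's lemma
gives $K\oplus P'\cong K'\oplus P$ for the presentation $P/K$ above, so
\begin{equation}\label{Presentation}
P \text{ and } K \text{ are both generated in degree } \leq \max(g,r).
\end{equation}

We say that $f\colon\bm\to\bn$ \emph{omits} the letter $i$ if $\pm i$ is not in
its image. It omits exactly $n-m$ letters.

\begin{lem}\label{Surj}{\bf (Surjectivity is generation).}
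A module is generated in degree $\leq N$ if and only if it satisfies condition
\emph{II} for all $n\geq N$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Surj}]
For $m\leq n$, every morphism $\bm\to\mathbf{n+1}$ is the inclusion followed by
an element of $\W_{n+1}$. (In type D, correct the parity by changing the sign of
an omitted letter.) Hence the translates of $\phi_n(V_n)$ span the same space as
the images of all the $V_m$ with $m\leq n$. The lemma follows by induction
on $n$.
\end{proof}

\subsection{Induction from type D to type B/C}\label{SecInd}

The \emph{induction} of an $\FI_D$--module $V$ is an $\FI_{BC}$--module
$\oV=\Ind_D^{BC}V$ together with an $\FI_D$--map $\eta\colon V\to\oV$. It is
characterized by the property that every $\FI_D$--map from $V$ to an
$\FI_{BC}$--module $Z$ factors as $\eta$ followed by a unique $\FI_{BC}$--map
$\oV\to Z$. As in \cite{Wil1}, the \emph{weight} of $V$ is by definition the
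weight of $\oV$.

Suppose $V=P/K$ with $P=\bigoplus_i M_D(\bm_i)$ free and all $m_i\leq g$. Put
$\oP=\bigoplus_iM_{BC}(\bm_i)\supseteq P$, and let $\oK$ be the
$\FI_{BC}$--submodule of $\oP$ generated by $K$. Then
$$ \oV=\oP/\oK. $$
Indeed, an $\FI_D$--map $P\to Z$ and an $\FI_{BC}$--map $\oP\to Z$ both amount to
a choice of vectors $z_i\in Z_{m_i}$, and the first kills $K$ exactly when the
second kills $\oK$.

\begin{lem}\label{Compare}{\bf (Comparing $V$ with $\oV$).}
In this setting, let $s\geq g$.
\begin{enumerate}
\item[(a)] The module $K$ is generated in degree $\leq s$ if and only if $\oK$
is. In that case $\eta$ is an isomorphism in all degrees $n>s$.
\item[(b)] If $V$ has weight $0$, then $\eta$ is an isomorphism in every degree.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{Compare}]
(a) Generators of $K$ also generate $\oK$. Conversely, suppose $\oK$ is generated
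in degree $\leq s$, and let $n>s$. Then $\oK_n$ is spanned by vectors $f_*x$,
where $x\in K_m$, $m\leq s$, and $f\colon\bm\to\bn$ is in $\FI_{BC}$. By
(\ref{SameHom}) each such $f$ is in $\FI_D$. So $\oK_n=K_n$, and $K$ is generated
in degree $\leq s$. Also $\oP_n=P_n$ by (\ref{SameHom}).

(b) The hypothesis says that each $B_n$ acts trivially on $\oV_n$. We claim that
$V_0$ generates $V$. If not, divide $V$ by the submodule that $V_0$ generates,
and let $Q$ be the lowest nonzero piece of the quotient, say in degree $m\geq1$.
Let $Z$ be the $\FI_{BC}$--module with $Z_m=\Ind_{D_m}^{B_m}Q=Q\oplus t_1Q$ and
with $Z_n=0$ for $n\neq m$. The map $V_m\to Q\subseteq Z_m$ defines an
$\FI_D$--map $V\to Z$, which factors through $\oV$. Thus $t_1$ acts trivially on
$Q\subseteq Z_m$, a contradiction.

We may therefore compute $\oV$ from a presentation in which $P$ is a sum of
copies of $M_D(\mathbf 0)$. Then $\oP=P$. All morphisms $\bm\to\bn$ act on this
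module in the same way, so $\oK=K$.
\end{proof}

\begin{rem}\label{Counterexample}{\bf (The relation degree is needed).}
Section 3.6 of \cite{Wil1} asserts that $\eta$ is always injective, and that it
is an isomorphism for $n>g$. Both assertions can fail. Take $P=M_D(\mathbf 1)$,
write $[i]$ for the morphism $1\mapsto i$, and put $u_i=[i]-[-i]\in P_2$ for
$i=1,2$. Let $K$ be generated by $u_1+u_2$. This vector spans a $D_2$--stable
line, while its $B_2$--translates span a plane. So $\dim V_2=3$ and
$\dim\oV_2=2$. The stability theorem is unaffected, since Lemma \ref{Compare}
suffices to prove it.
\end{rem}

\section{Stability of finitely generated $\FIW$--modules}

\subsection{Comparing symmetrizers in consecutive degrees}

In this subsection $\W_n$ is $S_n$ or $B_n$. Fix $\y$, and put $a=|\y|$ and
$\ell=\y_1^+$. Fill the boxes of $\y^+$ and $\y^-$ with the letters $1,\dots,a$
once and for all. For each $n\geq a+\ell$, complete this to a filling of $\y[n]$
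by writing $a+1,\dots,n$ along the top row from left to right. For example, when
$\y=((2,1),(1))$ we have $a=4$ and $\ell=2$, and the two diagrams are
$$
\begin{array}{cc|cccc} 5&6&7&8&\cdots&n\\ 1&2\\ 3& \end{array}
\qquad\text{and}\qquad
\begin{array}{c} 4\\ {}\\ {} \end{array}.
$$
The letters $1,\dots,a+\ell$ fill the first $\ell$ columns of the first diagram
together with all of the second diagram. Every other letter lies in the top row
and is alone in its column. So in Definition \ref{RowColumn}, the group $C$ lies
in $\W_{a+\ell}$, and neither $C$ nor $b$ depends on $n$. The row groups increase,
$R_n\subseteq R_{n+1}$, so their averages satisfy $e_{n+1}e_n=e_{n+1}$.

Put $y_n=e_nb$. For any module $V$, the map $e_{n+1}\phi_n$ restricts to a map
$$ T_n\colon y_nV_n\longrightarrow y_{n+1}V_{n+1}, \qquad
   y_nv\longmapsto y_{n+1}\phi_n(v). $$
When $V_n$ is finite dimensional, $\dim y_nV_n=c_\y(V_n)$ by Lemma \ref{Rank}.

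\begin{prop}\label{Key}{\bf (Rows and columns).}
Let $V$ be a module, and let $n\geq a+\ell$.
\begin{enumerate}
\item[(a)] If $V$ is a submodule of a free module, then $T_n$ is injective.
\item[(b)] If $V$ is generated in degree $\leq s$ and $a>s$, then $y_nV_n=0$.
\item[(c)] If $V$ is generated in degree $\leq s$ and $n\geq s+\ell$, then $T_n$
is surjective.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{Key}]
(a) It is enough to show that $e_{n+1}\phi_n$ is injective on $e_nM_\W(\bm)_n$.
This space has a basis of orbit averages $e_nf$, one for each $R_n$--orbit of
morphisms $f\colon\bm\to\bn$, and the map sends $e_nf$ to $e_{n+1}(I_nf)$. Two
morphisms $f$ and $f'$ lie in the same orbit exactly when, for every $i$, the
letters $|f(i)|$ and $|f'(i)|$ lie in the same row, with $f(i)$ and $f'(i)$ of
the same sign if that row is in the second diagram. This condition is unchanged
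by composing with $I_n$. So distinct basis vectors go to distinct basis vectors.

\medskip
For (b) and (c) we use the following count. Let $v\in V_m$, and let $f$ be a
morphism from $\bm$ to any object of degree at least $a+\ell$. Then
\begin{equation}\label{Count}
bf_*v\neq0 \quad\Longrightarrow\quad
f \text{ omits at most } \ell \text{ of the letters } 1,\dots,a+\ell.
\end{equation}
To see this, suppose $f$ omits more than $\ell$ of them. Then it omits a letter of
the second diagram, or two letters in one column of the first. The corresponding
sign change or transposition $\gamma\in C$ satisfies $\gamma f=f$ and
$b\gamma=-b$. Hence $bf_*v=-bf_*v$, and this vector is zero.

\medskip
(b) The space $V_n$ is spanned by vectors $f_*v$ with $v\in V_m$ and
$m\leq s<a$. Such an $f$ omits at least $a+\ell-m>\ell$ of the letters
$1,\dots,a+\ell$. So $bV_n=0$ by (\ref{Count}).

\medskip
(c) The space $y_{n+1}V_{n+1}$ is spanned by the nonzero vectors $y_{n+1}f_*v$
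with $v\in V_m$, $m\leq s$, and $f\colon\bm\to\mathbf{n+1}$. Such an $f$ omits
$n+1-m>\ell$ letters in all, so by (\ref{Count}) it omits some letter $j>a+\ell$.
Let $\tau$ exchange $j$ and $n+1$, with $\tau=1$ if $j=n+1$. Then $\tau$ lies in
$R_{n+1}$ and commutes with $C$, so $y_{n+1}\tau=y_{n+1}$. Since $\tau f$ omits
$n+1$, we can write $\tau f=I_nf'$. Therefore
$$ y_{n+1}f_*v=y_{n+1}(\tau f)_*v=y_{n+1}\phi_n(f'_*v)=T_n(y_nf'_*v). \qedhere $$
\end{proof}

\subsection{The Noetherian property}

\begin{prop}\label{Noetherian}{\bf (Relations are finitely generated).}
In each of the three types, every submodule $K$ of a free module $P$ is finitely
generated.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Noetherian}]
Consider first types A and B/C, and let $P$ be generated in degree $\leq g$. By
Proposition \ref{Key}(b), only the finitely many $\y$ with $|\y|\leq g$ can occur
in $P$. For these $\y$ and for $n\geq2g$, parts (a) and (c) show that $c_\y(P_n)$
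is constant and that $c_\y(K_n)\leq c_\y(P_n)$ is nondecreasing. Choose
$r\geq2g$ so that all the $c_\y(K_n)$ are constant for $n\geq r$.

Let $K'$ be the submodule generated by the finite dimensional spaces
$K_0,\dots,K_r$. Part (a) applied to $K'$ gives, for $n\geq r$,
$$ c_\y(K'_n)\geq c_\y(K'_r)=c_\y(K_r)=c_\y(K_n). $$
Hence $K'=K$.

In type D, the submodule $\oK\subseteq\oP$ is finitely generated by the case just
proved. By Lemma \ref{Compare}(a), $K$ is generated in bounded degree, and each
$K_m$ is finite dimensional.
\end{proof}

\subsection{Finite generation and representation stability}

\begin{thm}\label{MainABC}{\bf (Stability in types A and B/C).}
Let $\W_n$ be $S_n$ or $B_n$. Suppose $V=P/K$, where $P$ is free and both $P$ and
$K$ are generated in degree $\leq s$. Let $q\geq0$ be an upper bound for $\y_1^+$
over all $\y$ that occur in $V$. Then $V$ is uniformly representation stable for
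$n\geq s+q$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{MainABC}]
Let $n\geq s+q$, and let $\y$ occur in $V$. Then $\ell=\y_1^+\leq q$, and
$a=|\y|\leq s$ by Proposition \ref{Key}(b). So $n\geq s+\ell\geq a+\ell$. In
particular $V(\y)_n\neq0$, and Proposition \ref{Key}(a) and (c) apply.

\topic{Multiplicities.} The map $T_n$ is bijective for both $P$ and $K$. Hence
$c_\y(V_n)=c_\y(P_n)-c_\y(K_n)$ does not depend on $n$.

\topic{Injectivity.} For $V$, the map $T_n$ is a surjection between spaces of the
same finite dimension, so it is injective. It vanishes on $y_n\ker\phi_n$, so
$y_n\ker\phi_n=0$. By Lemma \ref{Rank}, the subrepresentation $\ker\phi_n$ does
not contain $V(\y)_n$. This holds for every $\y$ that occurs in $V$, so
$\ker\phi_n=0$.

\topic{Surjectivity.} This is Lemma \ref{Surj}.
\end{proof}

\begin{thm}\label{Main}{\bf (Finite generation implies stability).}
Let $\W_n$ be $S_n$, $B_n$, or $D_n$, and let $V$ be an $\FIW$--module that is
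finitely generated in degree $\leq g$. Then $V$ has weight $\leq g$ and finite
relation degree. If $V$ has weight $\leq d$ and relation degree $\leq r$, then it
is uniformly representation stable for $n\geq\max(g,r)+d$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Main}]
The weight bound is Proposition \ref{Key}(b), applied to $\oV$ in type D. The
relation degree is finite by Proposition \ref{Noetherian}. Put $s=\max(g,r)$, and
write $V=P/K$ as in (\ref{Presentation}). In types A and B/C, apply Theorem
\ref{MainABC} with $q=d$, which is allowed because $\y_1^+\leq|\y|$.

In type D, both $\oP$ and $\oK$ are generated in degree $\leq s$, and $\oV$ has
weight $\leq d$. So $\oV$ is uniformly representation stable for $n\geq s+d$. The
map $\eta\colon V_n\to\oV_n$ is an isomorphism throughout this range, by Lemma
\ref{Compare}(a) if $d\geq1$ and by Lemma \ref{Compare}(b) if $d=0$. Conditions I
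and III for $V$ follow by restriction to $D_n$. Condition II is Lemma \ref{Surj}.
\end{proof}

\begin{thm}\label{Converse}{\bf (Stability implies finite generation).}
In each of the three types, a module that is uniformly representation stable for
$n\geq N$ is finitely generated in degree $\leq N$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Converse}]
By Lemma \ref{Surj}, the module is generated by the finite dimensional spaces
$V_0,\dots,V_N$.
\end{proof}

\begin{rem}{\bf (A variant in type D).}
The theorem is quoted in \cite[Theorem 2.17]{Wil2} with $r$ a bound on the
relation degree of $\oV$ instead of $V$. That version also follows. By
(\ref{Presentation}) applied to $\oV$, the module $\oK$ is generated in degree
$\leq\max(g,r)$. By Lemma \ref{Compare}(a), so is $K$, and the proof of Theorem
\ref{Main} applies unchanged.
\end{rem}

\end{document}
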